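# Optimal High-Rate Vector Quantization for the Neyman-Pearson Detection of Slowly Mixing and Unbounded Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each sample of a stationary $d$-dimensional process is quantized to one of $N$ values before a Neyman-Pearson test is performed. Villard and Bianchi showed that the error exponent then decreases by $D_eN^{-2/d}(1+o(1))$, assuming bounded observations, three bounded derivatives, and forgetting of the past at rate $m^{-6-\epsilon}$. This paper strengthens their theorem in three ways. First, one bounded derivative and the rate $m^{-1}$ are sufficient, while the rate $m^{-1}\log m$ is not. Second, if the score functions are equicontinuous, no forgetting rate is needed and the observations may be unbounded. Third, under locality and separation conditions, we determine the exact asymptotic loss of the best $N$-cell quantizer among all measurable partitions, in every dimension. The results are applied to Gaussian and hidden Markov processes.

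## I. Introduction

Suppose that a sensor reports each of its measurements to a remote detector using $\log_2N$ bits, and that the detector must decide which of two stationary laws generated the data. At a fixed false alarm level, the miss probability typically decays exponentially with the number of samples. Quantization lowers the exponent. One would like to know how much a given quantizer loses, and how small this loss can be made.

For the mean square error, both questions have classical answers when $N$ is large. Bennett's integral [1], [2] gives the distortion of a given family of quantizers, and Zador's theorem [3] gives the least possible distortion. Input-weighted quadratic distortions were studied by Li, Chaddha and Gray [4], and a Zador theorem for continuous matrix weights was recently proved by Boutoille and Pagès [5]. For detection from independent samples, high-rate formulas are due to Poor [6] and to Gupta and Hero [7]. In that case it is optimal to quantize the likelihood ratio, as shown by Tsitsiklis [8]; see also İnan *et al.* [9] for variable-length coding.

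For correlated samples, there is in general no scalar sufficient statistic of a single measurement. Following work on scalar hidden Markov processes [10], Villard and Bianchi [11, Theorem 2] obtained a Bennett-type formula for the loss. To our knowledge, theirs is still the most general result on this problem. It requires bounded observations and uniformly bounded third derivatives of the log-densities. Both the process and its quantized versions must forget the past at rate $m^{-6-\epsilon}$. As they point out, their two Gaussian examples are not covered. Their optimization is restricted to quantizers with uniformly small cells and a limiting profile, and for $d\ge2$ the joint choice of cell density and cell shape is left open.

In this paper, we prove three theorems.

- Theorem 1 obtains the formula of [11] with first derivatives only and with the forgetting rate $m^{-1}$. A counterexample shows that this rate cannot be relaxed by a logarithmic factor.
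- Theorem 2 obtains it for equicontinuous scores, with no forgetting rate and no mixing hypothesis on the quantized process. Unbounded observations are allowed.
- Theorem 3 gives the optimal constant over all $N$-cell quantizers, with no assumption on the size, shape or connectedness of the cells. It applies to all three examples of [11].

Several ideas are borrowed. The score covariance that governs the loss was identified in [11]. Conditioning on fine cells is known to weaken dependence in Gibbs measures [12]. The determinant in Theorem 3 is the one familiar from [4], [5]. The new step is to show that the detection loss of an *arbitrary* partition dominates its mean square error (Lemma 6). Our separation condition is analogous to the equivalence-free condition of Misra, Goyal and Varshney [13], and our use of well-separated sites recalls the proof of the Gibbs variational principle [14, Ch. 15].

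Sections II and III describe the model and the quantizers. Section IV states the results and Section V proves them, with technical steps deferred to the appendices. Section VI treats examples.

### Notation

We write $y_{k:l}=(y_k,\dots,y_l)$, $|\cdot|$ for the Euclidean norm, and $\|y\|_\infty=\max_k|y_k|$. The shift is $\theta$, relative entropy is $D(\cdot\|\cdot)$, and $\preceq$ is the order on symmetric matrices. The uniform law on a finite set or on a bounded set of positive volume $C$ is $U_C$, and its mean is $z_C$. For a probability $U$, we denote by $U^u$ the probability proportional to $e^uU$. The symbol $o_P(1)$ refers to convergence in $\mathbb P_0$-probability as $n\to\infty$. Positive constants $c$ may change from line to line. Throughout, $h=N^{-1/d}$.

## II. Neyman-Pearson Detection with Perfect Observations

### A. Observation Model

Let $\mathsf Y$ be either $\mathbb R^d$ or a bounded convex subset of $\mathbb R^d$ with nonempty interior. Under hypothesis $\mathsf Hi$, $i\in\{0,1\}$, the coordinate process $(Y_k)_{k\in\mathbb Z}$ on $\mathsf Y^{\mathbb Z}$ has a stationary law $\mathbb P_i$. We require $\mathbb P_0$ to be ergodic.

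**Assumption 1.** For each $i\in\{0,1\}$:

1. $Y_{1:n}$ has a positive $C^1$ density $p_i$ on $\mathsf Y^n$, for every $n$.
2. The log-likelihood ratio $L_n=\log\frac{p_0}{p_1}(Y_{1:n})$ satisfies $L_n/n=K+o_P(1)$ for a finite constant $K$.
3. The variables $\nabla_{y_0}\log p_i(Y_{-a:b})$, $a,b\ge0$, are bounded in $L^2(\mathbb P_0)$ and converge in that space to a limit $\ell_i$ as $a,b\to\infty$.

No speed of convergence is assumed. The *scores* are $s_{i,k}(y)=\nabla_{y_k}\log p_i(y)$, for $y\in\mathsf Y^n$ and $1\le k\le n$. By stationarity,

$$\frac1n\sum_{k=1}^n\mathbb E_0\big|s_{i,k}(Y_{1:n})-\ell_i\circ\theta^k\big|^2\longrightarrow0.\tag{1}$$

We set

$$\ell=\ell_0-\ell_1,\qquad R=1+|\ell_0|+|\ell_1|,\qquad G(y)=p_0(y)\,\mathbb E_0[\ell\ell^{\mathsf T}\mid Y_0=y].$$

### B. Error Exponents

Fix a level $\alpha\in(0,1)$. Suppose the detector receives reports $W_{1:n}$, with log-likelihood ratio $L_n^W$ of $\mathsf H0$ against $\mathsf H1$. Let $\beta_n$ be the least miss probability of a possibly randomized test of level $\alpha$. We denote by $K^-(W)$ and $K^+(W)$ the lower and upper limits of $-\frac1n\log\beta_n$. A statement about $K^\pm$ applies to both. The following information-spectrum bounds are standard [15].

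**Lemma 1.** *If $\liminf_n\mathbb P_0[L_n^W\ge nt]>1-\alpha$, then $K^-(W)\ge t$. If $\liminf_n\mathbb P_0[L_n^W\le nt]>\alpha$, then $K^+(W)\le t$.*

*Proof.* Accepting $\mathsf H0$ on $\{L_n^W\ge nt\}$ gives a miss probability at most $e^{-nt}$. Conversely, a change of measure gives $\beta_n\ge e^{-nt}(\mathbb P_0[L_n^W\le nt]-\alpha)$. ∎

Thus $K$ is the exponent with perfect observations. Replacing the reports by a function of them cannot increase $K^\pm$.

## III. Quantization

### A. Definitions

An $N$-cell quantizer $Q$ is a Borel partition of $\mathsf Y$ into at most $N$ cells. Null cells are ignored. The same quantizer is applied to every sample. The detector receives the cell $Z_k$ containing $Y_k$, and the resulting exponents are written $K^\pm(Q)$.

When $\mathsf Y=\mathbb R^d$, we designate an *overload region* $O$, which is a union of cells containing all the unbounded ones. When $\mathsf Y$ is bounded, $O$ is empty. For $y$ in a cell $C$ outside $O$, let $\rho(y)$ be the diameter of $C$ and $\Sigma(y)$ the covariance matrix of $U_C$. Both are set to zero on $O$. Define

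$$B(Q)=\frac12\,\mathbb E_0\big[\ell^{\mathsf T}\Sigma(Y_0)\ell\big]=\frac12\int\operatorname{Tr}\big(G(y)\Sigma(y)\big)\,dy.$$

### B. High-Rate Quantizers

Consider $N$-cell quantizers $Q_N$, where $N$ runs through an infinite set of integers. We write $O_N,\rho_N,\Sigma_N$ for the associated objects.

**Assumption 2.**

1. $\sup_y\rho_N(y)\to0$.
2. The variables $N^{2/d}\rho_N(Y_0)^2R^2$ are uniformly integrable under $\mathbb P_0$.
3. $\mathbb E_0[R^2\mathbf 1_{O_N}(Y_0)]=o(N^{-2/d})$. Moreover, the volume of $\{x\in O_N:|x-y|\le1\}$ is bounded away from zero, uniformly in $N$ and $y\in O_N$.

For bounded $\mathsf Y$, this holds whenever $\sup\rho_N=O(N^{-1/d})$. The volume condition holds whenever the complement of $O_N$ in $\mathbb R^d$ is convex.

## IV. Performance of High-Rate Vector Quantizers

### A. Error Exponent in the High-Rate Regime

Our first aim is the expansion

$$K-K^\pm(Q_N)=B(Q_N)+o(N^{-2/d}).\tag{2}$$

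Suppose the quantizers have a model point density $\zeta$ and a model covariation profile $M$ in the sense of [11], or merely that $N^{2/d}\Sigma_N\to M/\zeta^{2/d}$ almost everywhere. Then (2) and Assumption 2-2) yield

$$N^{2/d}\big(K-K^\pm(Q_N)\big)\longrightarrow D_e=\frac12\int\frac{\operatorname{Tr}(G(y)M(y))}{\zeta(y)^{2/d}}\,dy,$$

which is the conclusion of [11, Theorem 2].

We use the forgetting coefficients of [11]:

$$\eta_i(m)=\sup_{m'\ge m}\mathbb E_0\big|\log p_i(Y_0|Y_{-m:-1})-\log p_i(Y_0|Y_{-m':-1})\big|.$$

The coefficients $\eta_{i,N}(m)$ are defined in the same way from the conditional probabilities $p_{i,N}(Z_0|Z_{-m:-1})$ of the process quantized by $Q_N$.

**Theorem 1.** *Let $\mathsf Y$ be bounded and let Assumption 1 hold. Suppose that, for some $\Lambda$ and all $i,n,k,N,m$,*

$$\sup_{\mathsf Y^n}|s_{i,k}|\le\Lambda,\qquad\sup_{\mathsf Y}\rho_N\le\Lambda N^{-1/d},\tag{3}$$

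$$\max\big(\eta_i(m),\eta_{i,N}(m)\big)\le\frac{\Lambda}{1+m}.\tag{4}$$

*Then $K^-(Q_N)=K^+(Q_N)$, and (2) holds.*

**Remark 1.** Compared with [11], the exponent $6+\epsilon$ is lowered to $1$ and no second or third derivative is required. The summability conditions of [11, Assumption 4-4)] are replaced by the convergence they imply, namely Assumption 1-3). The bound on the scores in (3) is asserted in [11, Section V-A] as a consequence of the hypotheses made there, and is used throughout that proof. We take it directly as the hypothesis.

**Proposition 1.** *Theorem 1 becomes false if the bound on $\eta_{1,N}(m)$ is relaxed to $\Lambda\log(2+m)/(1+m)$. There is a scalar example, with uniform quantizers, which satisfies this bound and all the other hypotheses, and for which*

$$N^2B(Q_N)=\tfrac1{24},\qquad N^2\big(K-K^\pm(Q_N)\big)\to\tfrac16.$$

The example is given in Appendix C. Its alternative is a non-ergodic mixture, which Theorem 1 allows, and its scores oscillate at the scale of the cells. If such oscillations are excluded, condition (4) can be dropped.

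**Assumption 3.**

1. The modulus $\omega(\delta)=\sup\{|s_{i,k}(y)-s_{i,k}(y')|:\|y-y'\|_\infty\le\delta\}$, where the supremum also runs over $i,n,k$, tends to zero with $\delta$.
2. If $\mathsf Y=\mathbb R^d$, there are $a_1,a_2>0$ such that, for all $n$ and $y,v\in\mathsf Y^n$,
$$\log\frac{p_1(y+v)}{p_1(y)}\le\sum_{k=1}^n\big(s_{1,k}(y)^{\mathsf T}v_k+a_1|v_k|-a_2|v_k|^2\big).$$

Since $\mathsf Y$ is convex, $\omega$ is subadditive and hence finite everywhere.

**Theorem 2.** *Under Assumptions 1, 2 and 3, expansion (2) holds.*

Here we do not claim that $K^-(Q_N)=K^+(Q_N)$ for fixed $N$. Both have the same expansion, at every level $\alpha$.

### B. Determination of the Optimal Loss

To compare all quantizers, we need to know that distant values of a sample cannot be merged at no cost.

**Assumption 4.**

1. *(Locality.)* For each $\epsilon>0$ there is an $m$ such that, for all $i,n,k$, we have $|s_{i,k}(y)-s_{i,k}(y')|\le\epsilon$ whenever $\|y-y'\|_\infty\le1$ and $y_j=y'_j$ for $|j-k|\le m$.
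2. For each $x\in\mathsf Y$ and each $i$, $\nabla_x\log p_i(Y_{-a:-1},x,Y_{1:b})$ converges in $\mathbb P_0$-probability to a limit $\lambda_i(x)$ as $a,b\to\infty$.
3. *(Separation.)* For $x\ne x'$ in $\mathsf Y$, we have $\mathbb P_0[\gamma_0(x,x')\ne\gamma_1(x,x')]>0$, where
$$\gamma_i(x,x')=\int_0^1\lambda_i\big(x+t(x'-x)\big)^{\mathsf T}(x'-x)\,dt.$$

By Assumption 3-1), $\lambda_i$ has a continuous version, the convergence in item 2 is uniform on bounded sets in probability, and $\ell_i=\lambda_i(Y_0)$. Separation says that changing one sample from $x$ to $x'$ affects the likelihood ratio with positive probability.

Let $q_d$ be Zador's constant:

$$q_d=\lim_{N\to\infty}N^{2/d}\inf_{\#\Xi\le N}\int_{[0,1]^d}\min_{z\in\Xi}|x-z|^2dx.$$

It is known that $q_1=1/12$ and $q_2=5/(18\sqrt3)$ [3].

**Theorem 3.** *Let Assumptions 1, 3 and 4 hold, and suppose that $\mathbb E_0[R^2|Y_0|^\nu]<\infty$ for some $\nu>2$. Then*

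$$\lim_{N\to\infty}N^{2/d}\Big(K-\sup_QK^\pm(Q)\Big)=D^*:=\frac{q_d}2\left(\int\big(\det G(y)\big)^{\frac1{d+2}}dy\right)^{\frac{d+2}d},$$

*where the supremum is over all $N$-cell quantizers. The inequality $\limsup\le D^*$ does not require Assumption 4.*

**Remark 2 (scalar case).** For $d=1$, we get $D^*=\frac1{24}(\int G^{1/3})^3$. This is the value obtained in [11, Corollary 2] for interval quantizers with a model point density, so no other partition does asymptotically better. Separation cannot be omitted. For i.i.d. samples with smooth positive even densities on $[-1,1]$, quantizing $|Y_k|$ achieves $D^*/4$.

**Remark 3 (vector case).** The design algorithm of [11] uses isotropic cells. With the mean-square optimal value $M=(q_d/d)I_d$ and the best $\zeta$, its loss is

$$\frac{q_d}2\left(\int\big(\operatorname{Tr}G/d\big)^{\frac d{d+2}}\right)^{\frac{d+2}d}.$$

By the arithmetic-geometric mean inequality, this strictly exceeds $D^*$ unless $G$ is almost everywhere a multiple of the identity. Our construction instead uses cells that are locally near-optimal for the metric $G(y)$, with density approximately proportional to $(\det G)^{1/(d+2)}$. Neither Gersho's conjecture nor a description of the admissible pairs $(\zeta,M)$ is needed.

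## V. Proofs of Theorems 1–3

### A. Preliminaries

We begin with the loss inside one cell.

**Lemma 2.** *Let $U$ be a probability with covariance $\Sigma$, carried by a convex set of diameter at most $\rho$. Suppose that $|\nabla u_i-g_i|\le w\le1$ on this set, for $i=0,1$ and constant vectors $g_i$. Put $g=g_0-g_1$ and $r=1+|g_0|+|g_1|$. Then*

$$\Big|D(U^{u_0}\|U^{u_1})-\tfrac12g^{\mathsf T}\Sigma g\Big|\le\rho^2r^2\big(w+\min(1,\rho r)\big).$$

*Proof.* Let $u=u_0-u_1$ and $\mu_t=U^{u_0-tu}$. Taylor's formula for $t\mapsto\log\int e^{u_0-tu}dU$ gives

$$D(\mu_0\|\mu_1)=\int_0^1\frac{1-t}2\iint\big(u(x)-u(x')\big)^2\mu_t(dx)\mu_t(dx')\,dt.$$

The square differs from $(g^{\mathsf T}(x-x'))^2$ by at most $4w\rho^2r$, and the latter quantity lies in $[0,\rho^2r^2]$. Since $d\mu_t/dU\ge e^{-\rho r}$, the total variation distance between $\mu_t\otimes\mu_t$ and $U\otimes U$ is at most $\min(1,2\rho r)$. Making these two replacements proves the bound. ∎

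### B. Proof of Theorem 1

Let $\Delta_n=\mathbb E_0[L_n-L_n^Z]$, where $Z$ is the output of $Q_N$. The following lemma, proved in Appendix A, evaluates $\Delta_n$ on windows of length of order $h^{-2}$. The expansion in [11] is carried out on windows of length $o(h^{-1/3})$, and this difference accounts for the weaker forgetting rate.

**Lemma 3.** *Let $\mathsf Y$ be bounded and let Assumption 1 and (3) hold. If $n=n(N)\to\infty$ and $nh^2$ stays bounded, then $\Delta_n-nB(Q_N)\to0$.*

By (4), the conditional log-densities converge in $L^1(\mathbb P_0)$. The chain rule and the ergodic theorem then show, as in [11, Theorem 1], that $L_n^Z/n$ converges in $L^1(\mathbb P_0)$ to

$$K_N=\lim_m\mathbb E_0\log\frac{p_{0,N}}{p_{1,N}}(Z_0|Z_{-m:-1}).$$

The analogous formula holds for $K$. By Lemma 1, $K^\pm(Q_N)=K_N$.

Condition (4) also gives $|\Delta_{m+1}-\Delta_m-(K-K_N)|\le4\Lambda/(1+m)$. Averaging over $n\le m<2n$, we obtain

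$$\Big|K-K_N-\frac{\Delta_{2n}-\Delta_n}n\Big|\le\frac{4\Lambda}n.$$

Fix $T>0$, take $n=\lceil T/h^2\rceil$, and apply Lemma 3 to $n$ and $2n$. This yields

$$\limsup_Nh^{-2}|K-K_N-B(Q_N)|\le4\Lambda/T.$$

Letting $T\to\infty$ completes the proof. ∎

### C. Proof of Theorem 2

We use reports that are more general than quantized samples. Let $W_k$ be a set containing $Y_k$, computed by a fixed rule from $Y_k$ and an auxiliary variable. The auxiliary variables are i.i.d., independent of the process, and have the same law under both hypotheses. We call the scheme *uniform* if, under each $\mathbb P_i$, the law of $Y_{1:n}$ given $W_{1:n}$ is proportional to $p_i\cdot\bigotimes_kU_{W_k}$.

One example is a *partial quantizer*. It consists of finitely many disjoint bounded cells. It reports the cell of $Y_k$ if there is one, and $\{Y_k\}$ otherwise. We define $\rho$, $\Sigma$ and $B$ as before, with $\rho$ and $\Sigma$ vanishing outside the cells.

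For a uniform scheme, the $\mathbb P_i$-law of $Y_k$ given $(W_{1:n},Y_{1:k-1})$ is $\mu_{i,k}=U_{W_k}^{u_{i,k}}$, where

$$u_{i,k}(x)=\log\int p_i(Y_{1:k-1},x,y_{k+1:n})\prod_{j>k}U_{W_j}(dy_j).$$

Differentiating under the integral shows that

$$\nabla u_{i,k}(x)\text{ is a weighted average of }s_{i,k}(Y_{1:k-1},x,y_{k+1:n})\text{ over }y_j\in W_j,\ j>k.\tag{5}$$

We shall need no information on the weights. Put $D_k=D(\mu_{0,k}\|\mu_{1,k})\ge0$.

**Lemma 4.** *Under Assumptions 1 and 3-1), a uniform scheme whose sets have diameter at most $\delta<\infty$ satisfies*

$$\frac1nL_n^W=K-\frac1n\sum_{k=1}^nD_k+o_P(1).$$

*Proof.* By the chain rule, $L_n-L_n^W=\sum_k\xi_k$ with $\xi_k=\log\frac{d\mu_{0,k}}{d\mu_{1,k}}(Y_k)$. Under $\mathbb P_0$, the variables $\xi_k-D_k$ are martingale differences for the filtration $\sigma(W_{1:n},Y_{1:k})$. Each is bounded by the oscillation of $u_{0,k}-u_{1,k}$ on $W_k$. By (5), this oscillation is at most

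$$\delta\big(|s_{0,k}(Y_{1:n})|+|s_{1,k}(Y_{1:n})|+2\omega(\delta)\big).$$

Their sum therefore has variance $O(n)$. Assumption 1-2) concludes the proof. ∎

**Lemma 5.** *Under Assumptions 1 and 3-1), let $W$ be a partial quantizer with $\rho\le\delta$ and $\omega(\delta)\le1$. Then*

$$|K-K^\pm(W)-B(W)|\le\frac{\varepsilon(W)}{\min(\alpha,1-\alpha)},\qquad\varepsilon(W)=\mathbb E_0\Big[\rho(Y_0)^2R^2\big(\omega(\delta)+\min(1,\delta R)\big)\Big].$$

*Proof.* By (5), Lemma 2 applies to $D_k$ with $g_i=s_{i,k}(Y_{1:n})$ and $w=\omega(\delta)$. The resulting main term and error term are locally Lipschitz in $(g_0,g_1)$, with constants that grow at most linearly. By (1) and the Cauchy-Schwarz inequality, we may therefore replace $g_i$ by $\ell_i\circ\theta^k$ in their averages over $k$. The ergodic theorem gives

$$\limsup_n\mathbb E_0\Big|\frac1n\sum_kD_k-B(W)\Big|\le\varepsilon(W).\tag{6}$$

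Now apply Markov's inequality and Lemmas 4 and 1. ∎

Let $W$ be the partial quantizer formed by the cells of $Q_N$ outside $O_N$. Then $B(W)=B(Q_N)$, and Assumption 2 gives $\varepsilon(W)=o(h^2)$. This proves Theorem 2 for bounded $\mathsf Y$. For $\mathsf Y=\mathbb R^d$, it proves the required upper bound on $K^+(Q_N)\le K^+(W)$.

For the lower bound, we may merge the overload cells into the single cell $O_N$. Let $Z$ be the resulting reports, and put

$$\mathcal I=\{k\le n:Y_k\in O_N\},\qquad R_k=1+|s_{0,k}(Y_{1:n})|+|s_{1,k}(Y_{1:n})|.$$

For large $N$, every $y\in\prod_kW_k$ satisfies $\|y-Y_{1:n}\|_\infty\le1$. For such $y$,

$$\int_{O_N^{\mathcal I}}p_1(x_{\mathcal I},y_{\mathcal I^c})\,dx_{\mathcal I}\le p_1(y)\,e^{c\sum_{\mathcal I}R_k^2},\qquad\int_{O_N^{\mathcal I}}p_0(x_{\mathcal I},y_{\mathcal I^c})\,dx_{\mathcal I}\ge p_0(y)\,e^{-c\sum_{\mathcal I}R_k^2},$$

with $c$ independent of $n$ and $N$. The first inequality follows by integrating Assumption 3-2) over the whole space, since $|s_{1,k}(y)|\le R_k+\omega(1)$. For the second, restrict each $x_k$ to $|x_k-Y_k|\le1$. The $k$th score is at most $R_k+\omega(1)$ on the product of these balls, and Assumption 2-3) bounds the remaining volume from below.

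Integrating both inequalities against $\bigotimes_kU_{W_k}$ and dividing, we find

$$L_n^Z\ge L_n^W-2c\sum_{k\in\mathcal I}R_k^2.$$

By (1) and the ergodic theorem, $\frac1n\sum_{\mathcal I}R_k^2$ converges in probability to $\mathbb E_0[R^2\mathbf 1_{O_N}(Y_0)]=o(h^2)$. Together with (6) and Lemmas 4 and 1, this gives $K^-(Q_N)\ge K-B(Q_N)-o(h^2)$. ∎

### D. Proof of Theorem 3: Achievability

Put $I=\int(\det G)^{1/(d+2)}$. The moment hypothesis gives $\int(1+|y|)^\nu\operatorname{Tr}G<\infty$, so $I<\infty$ by Hölder's inequality.

We use Zador's theorem [3, Theorem 6.2] after a linear change of variables. If $E_j$ is a bounded Borel set of positive volume and $H_j$ is positive definite, then, as $N'\to\infty$,

$$e_j(N'):=\inf_{\#\Xi\le N'}\int_{E_j}\min_{z\in\Xi}(x-z)^{\mathsf T}H_j(x-z)\,dx\sim q_d\,I_j^{1+2/d}N'^{-2/d},\tag{7}$$

where $I_j=\operatorname{vol}(E_j)(\det H_j)^{1/(d+2)}$.

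Fix $\tau\in(0,1/2)$. We first construct background quantizers with at most $\tau N$ cells, which satisfy Assumption 2 and

$$\rho_N(y)\le c_\tau h(1+|y|)^{\nu/2}.\tag{8}$$

For bounded $\mathsf Y$, a cubic grid suffices. Otherwise, choose $2<\nu'<\nu$ and integers $k_N$ with $2^{k_N}\asymp h^{-2/\nu}$. Let $O_N$ be the complement of $[-2^{k_N},2^{k_N}]^d$, used as a single cell. Split this cube into $[-1,1]^d$, indexed by $k=0$, and the shells $[-2^k,2^k]^d\setminus[-2^{k-1},2^{k-1}]^d$ for $1\le k\le k_N$. Cut the $k$th piece by a grid of mesh $\kappa2^{k\nu'/2}h$.

The largest mesh is $O(h^{1-\nu'/\nu})$, which tends to zero. The number of cells is at most $1+c\kappa^{-d}N$, which is below $\tau N$ for large $\kappa$ and $N$. Bound (8) holds and gives uniform integrability. Finally, $\mathbb E_0[R^2\mathbf 1_{O_N}(Y_0)]=o(2^{-k_N\nu})=o(h^2)$.

Next, choose a bounded Borel set $E\subset\mathsf Y$ of positive volume, on which $G$ is bounded, such that

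$$c_\tau^2\int_{\mathsf Y\setminus E}(1+|y|)^\nu\operatorname{Tr}G\le\tau.$$

Approximating $G$ uniformly on $E$ by a simple function, split $E$, up to a null set, into sets $E_1,\dots,E_J$ of positive volume with positive definite matrices $H_j$ such that $G\preceq H_j$ on $E_j$ and $\sum_jI_j\le I+\tau$.

Give $E_j$ an asymptotically optimal codebook for (7), of size $\lfloor(1-2\tau)NI_j/\sum_lI_l\rfloor$. Add at most $\tau N/J$ grid points, so that every point of $E_j$ is within $O(h)$ of a codeword. Partition $E_j$ by the nearest-neighbor rule for $H_j$. Outside $E$, use the background cells intersected with $\mathsf Y\setminus E$.

The resulting quantizers $Q_N$ have at most $N$ cells and satisfy Assumption 2. A cell $C\subset E_j$ contributes at most $\int_C(x-z_C)^{\mathsf T}H_j(x-z_C)\,dx$ to $2B(Q_N)$, and replacing $z_C$ by the codeword can only increase this integral. Hence

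$$\limsup_N2h^{-2}B(Q_N)\le q_d(1-2\tau)^{-2/d}(I+\tau)^{1+2/d}+\tau.$$

Apply Theorem 2 and let $\tau\to0$. ∎

### E. Proof of Theorem 3: Converse

The following lemma is proved in Appendix B.

**Lemma 6.** *Under Assumptions 1, 3 and 4, there is a Borel set $\Omega$, equal to $\{\det G>0\}$ up to a null set, with the following property. For each compact $A\subset\Omega$ there is $c_A>0$ such that every quantizer $Q$, with any finite number of cells, satisfies*

$$K-K^+(Q)\ge c_A\sum_{C\in Q}\int_{C\cap A}|x-z_{C\cap A}|^2dx.$$

Since $K^+(Q)\le K$, we may assume $I>0$. Let $Q_N$ be arbitrary $N$-cell quantizers. It suffices to consider a subsequence along which $K-K^+(Q_N)=O(h^2)$.

Choose disjoint compact sets $E_1,\dots,E_J\subset\Omega$ of positive volume, and positive definite matrices with $H_j\preceq G$ on $E_j$. By simple-function approximation and inner regularity, $\sum_jI_j$ can be made arbitrarily close to $I$. Put $A=\bigcup_jE_j$.

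Fix $T>0$, and define the *core* of a cell $C$ as

$$C^*=\{x\in C\cap A:|x-z_{C\cap A}|\le Th\}.$$

By Lemma 6 and Chebyshev's inequality, the cores cover $A$ except for a set of volume at most $c/T^2$, where $c$ does not depend on $N$ or $T$. Let $W$ be the partial quantizer whose cells are the cores. Its reports determine those of $Q_N$. Lemma 5 with $\delta=2Th$ therefore gives

$$K-K^+(Q_N)\ge K-K^+(W)=B(W)+o(h^2).\tag{9}$$

For large $N$, each core lies in a single $E_j$. Let $N_j$ be the number of non-null cores in $E_j$, so that $\sum_jN_j\le N$. Such a core contributes at least $\int_{C^*}(x-z_{C^*})^{\mathsf T}H_j(x-z_{C^*})\,dx$ to $2B(W)$.

Fix $\tau>0$. To the centroids of these $N_j$ cores, add at most $\lceil\tau N\rceil$ grid points, so that the squared $H_j$-distance from any point of $E_j$ to the codebook is at most $c_\tau h^2$. Using this bound on the uncovered part of $A$, we get

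$$\sum_je_j(N_j+\lceil\tau N\rceil)\le2B(W)+c\,c_\tau h^2/T^2.$$

By (7) and Hölder's inequality, the left side is at least

$$(1-o(1))\,q_d\Big(\sum_jI_j\Big)^{1+2/d}(1+J\tau)^{-2/d}h^2.$$

Insert this in (9). Let $N\to\infty$, then $T\to\infty$, then $\tau\to0$, and finally $\sum_jI_j\to I$. We obtain $\liminf_Nh^{-2}(K-K^+(Q_N))\ge D^*$. ∎

## VI. Illustration: Gaussian and Hidden Markov Processes

### A. Gaussian Processes

Suppose that, under each hypothesis, the process is centered Gaussian with absolutely summable autocovariances and an everywhere positive definite spectral density matrix $f_i$. We normalize $f_i$ so that its average $\langle f_i\rangle$ over frequency is the covariance of $Y_0$. Let $\mathsf T_i$ be the covariance operator on $\ell^2(\mathbb Z;\mathbb R^d)$, and let $\Theta_j$ be the $(0,j)$ block of $\mathsf T_1^{-1}-\mathsf T_0^{-1}$.

**Proposition 2.** *Assumptions 1 and 3 and the moment hypothesis of Theorem 3 hold, with $\ell=\sum_j\Theta_jY_j$. Assumption 4 holds if $\sum_{j\ne0}\Theta_j\Theta_j^{\mathsf T}$ is positive definite.*

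*Proof.* The covariance matrices $\mathsf T_{i,n}$ of $Y_{1:n}$ have their spectra in a fixed compact subset of $(0,\infty)$. This gives Assumption 3-2).

We use the following form of Wiener's lemma [16]. If a matrix $(m_{kl})_{k,l\in\mathbb Z}$ is invertible on $\ell^2$ and $\sum_j\sup_k|m_{k,k+j}|<\infty$, then its inverse satisfies the same summability condition. As in [17], apply it to the block diagonal matrix formed by all the $\mathsf T_{i,n}$, completed by an identity block. We obtain a summable sequence $(t_j)$ with $\|(\mathsf T_{i,n}^{-1})_{kl}\|\le t_{k-l}$ for all $n$. Since $s_{i,k}(y)=-\sum_l(\mathsf T_{i,n}^{-1})_{kl}y_l$, Assumptions 3-1) and 4-1) follow.

Inverses of finite sections of a positive invertible operator converge strongly to its inverse [17, Section 2]. With the domination by $(t_j)$, this gives Assumptions 1-3) and 4-2), and the formula for $\ell$. The moment hypothesis holds because $\ell_0,\ell_1,Y_0$ are Gaussian.

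The same convergence shows that $\frac1n\operatorname{Tr}(\mathsf T_{1,n}^{-1}\mathsf T_{0,n})$ has a limit. So does $\frac1n\log\det\mathsf T_{i,n}$, by subadditivity. Thus $\mathbb E_0L_n/n$ converges. Since $\operatorname{Var}_0L_n=O(n)$, Assumption 1-2) holds.

Finally, $(\gamma_0-\gamma_1)(x,x')$ is a constant plus $(x'-x)^{\mathsf T}\sum_{j\ne0}\Theta_jY_j$. Its variance is at least $c\sum_{j\ne0}|\Theta_j^{\mathsf T}(x'-x)|^2$, which proves separation. ∎

For $d=1$, the last condition says that $1/f_1-1/f_0$ is not constant. Regression of $\ell$ on $Y_0$ gives

$$D^*=\frac1{24}\left(\int\Big[p_0(y)\Big(\big\langle f_0(1/f_1-1/f_0)^2\big\rangle+\frac{\kappa^2(y^2-v)}{v^2}\Big)\Big]^{1/3}dy\right)^3,$$

where $v=\langle f_0\rangle$ and $\kappa=\langle f_0/f_1\rangle-1$. This covers the moving average signal in noise of [11, Scenario 3].

In [11, Scenario 2], $d=2$ and both spectra are scalar multiples of the identity. The spectrum $f_0$ is constant, while $f_1$ is nonconstant with the same average. Then $G(y)=p_0(y)(\sigma^2I_2+b^2yy^{\mathsf T})$, where

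$$b=\langle1/f_1\rangle-1/f_0>0,\qquad\sigma^2=f_0\big(\langle f_1^{-2}\rangle-\langle f_1^{-1}\rangle^2\big)>0.$$

Therefore

$$D^*=\frac5{36\sqrt3}\left(\int\Big[p_0(y)\,\sigma\sqrt{\sigma^2+b^2|y|^2}\Big]^{1/2}dy\right)^2.$$

By Remark 3, isotropic cells are strictly suboptimal in this example.

### B. Hidden Markov Processes

Let $\mathsf Y$ be bounded, and let $Y_k$ be emitted by a stationary Markov chain $X_k$ with density $g(X_k,\cdot)$. Suppose that, under each hypothesis, some $r$-step transition kernel has a density between two positive constants with respect to a probability measure. Suppose also that $g$ lies between two positive constants, and that the gradients $\nabla g(x,\cdot)$ are uniformly bounded and uniformly equicontinuous. This includes the class of [11, Section VI].

**Proposition 3.** *Assumptions 1, 3, 4-1) and 4-2) hold for this model.*

*Proof.* We have $s_{i,k}(y)=\mathbb E_i[\nabla\log g(X_k,y_k)\mid Y_{1:n}=y]$. Any product of $r$ transition kernels weighted by $g$ has a density between two fixed positive constants. It therefore contracts Hilbert's projective metric by a fixed factor. This gives the usual forgetting property (see [18, Section 4.3]): discarding the observations at distance greater than $m$ from $k$ changes the conditional law of $X_k$ by an exponentially small amount in total variation, uniformly in $y$.

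Consequently, the scores are uniform limits of scores on finite windows, and the latter are equicontinuous for each window length. This gives Assumptions 1-3), 3, 4-1) and 4-2). The predictive log-densities converge uniformly for the same reason, so the ergodic theorem gives Assumption 1-2). ∎

Separation can also be verified for the QPSK versus OQPSK test of [11, Scenario 1]. There, the four hidden states are i.i.d. uniform under $\mathsf H0$. Let $w(x)$ be the vector $g(\cdot,x)$ normalized to sum to one, and let $\pi$ be the $\mathsf H1$-posterior of $X_0$ given $(Y_j)_{j\ne0}$. Then

$$(\gamma_0-\gamma_1)(x,x')=\log\frac{\pi^{\mathsf T}w(x)}{\pi^{\mathsf T}w(x')}.$$

If this vanishes almost surely, it vanishes for all observation sequences, because $\pi$ is continuous and $\mathbb P_0$ has full support. Up to normalization, $\pi$ is the image of $g(\cdot,y_{-1})$ under the transition matrix multiplied on each side by positive diagonal matrices that do not depend on $y_{-1}$. The transition matrix has eigenvalues $1,\frac13,\frac13,-\frac13$, and the four truncated Gaussian emission densities are linearly independent. Hence the values of $\pi$ span $\mathbb R^4$, and $w(x)=w(x')$. The log-ratios of the entries of $w(x)$ determine $x$, so $x=x'$. Theorem 3 therefore applies.

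## VII. Conclusion

The high-rate formula for the loss in error exponent holds under forgetting at rate $1/m$, and without any rate when the scores are equicontinuous. Under locality and separation, the least loss over all $N$-cell quantizers is $(D^*+o(1))N^{-2/d}$. Two cases remain open. When $\det G$ vanishes almost everywhere, we only show that the optimal loss is $o(N^{-2/d})$. When separation fails, $D^*$ is achievable but need not be optimal.

## Appendix A: Proof of Lemma 3

Constants may depend on $\Lambda$, $\mathsf Y$ and the bound on $nh^2$, but not on the integer $m$ fixed below. Put $\sigma_i(y_{-m:m})=\nabla_{y_0}\log p_i(y_{-m:m})$ and

$$\epsilon_m=\max_i\sup_{a,b\ge m}\mathbb E_0\big|\nabla_{y_0}\log p_i(Y_{-a:b})-\ell_i\big|,$$

so that $\epsilon_m\to0$. Call $k$ *interior* if $m<k\le n-m$. For such $k$, define

$$r_{i,k}(y)=\sup\big\{|s_{i,k}(y)-\sigma_i(y'_{k-m:k+m})|:y'\in\mathsf Y^n,\ \|y'-y\|_\infty\le\Lambda h\big\}\le2\Lambda.$$

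Stationarity, continuity of $\sigma_i$ and dominated convergence give

$$\limsup_N\max_{k\text{ interior}}\mathbb E_0\,r_{i,k}(Y_{1:n})\le2\epsilon_m.\tag{10}$$

*Step 1: Linearization.* Given the cells $Z_{1:n}$, let $U=\bigotimes_kU_{Z_k}$ and let $z_k$ be the centroids. Put $g_{i,k}=\sigma_i(z_{k-m:k+m})$ for interior $k$, and $g_{i,k}=0$ otherwise. Define

$$\phi_i=\log p_i-\int\log p_i\,dU,\qquad\psi_i(y)=\sum_kg_{i,k}^{\mathsf T}(y_k-z_k).$$

The chain rule gives $\Delta_n=\mathbb E_0D(U^{\phi_0}\|U^{\phi_1})$.

Each of these four functions $u$ is centered under $U$, and changes by at most $\Lambda^2h$ when one coordinate varies in its cell. Jensen's inequality and the bounded differences inequality [19, Section 6.1] give, for real $t$,

$$1\le\int e^{tu}dU\le\exp(t^2n\Lambda^4h^2/8)\le e^{ct^2}.\tag{11}$$

We have the identity

$$D(U^{u_0}\|U^{u_1})=\frac{\int(u_0-u_1)e^{u_0}dU}{\int e^{u_0}dU}-\log\int e^{u_0}dU+\log\int e^{u_1}dU.$$

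Using $|e^u-e^v|\le|u-v|(e^u+e^v)$, the Cauchy-Schwarz inequality and (11), we deduce

$$\big|D(U^{\phi_0}\|U^{\phi_1})-D(U^{\psi_0}\|U^{\psi_1})\big|\le c\sum_i\|\phi_i-\psi_i\|_{L^2(U)}.\tag{12}$$

The laws $U^{\psi_i}$ are products. Applying Lemma 2 to each factor, with $g_k=g_{0,k}-g_{1,k}$, gives

$$D(U^{\psi_0}\|U^{\psi_1})=\tfrac12\sum_kg_k^{\mathsf T}\Sigma_N(Y_k)g_k+O(nh^3).$$

For interior $k$, (10) implies $\mathbb E_0|g_{i,k}-\ell_i\circ\theta^k|\le3\epsilon_m+o(1)$. The other indices contribute $O(mh^2)$. Since $|\ell_i|\le\Lambda$,

$$\limsup_N\big|\mathbb E_0D(U^{\psi_0}\|U^{\psi_1})-nB(Q_N)\big|\le c\epsilon_m.\tag{13}$$

*Step 2: Resampling within the cells.* Draw $Z_{1:n}$ under $\mathbb P_0$, and then $X,X'$ independently from $U$. For $t\in[0,1]$, let $X^{k,t}$ be $X$ with its $k$th coordinate replaced by $(1-t)X_k+tX'_k$. We claim that, for every Borel set $F\subset\mathsf Y^n$,

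$$\mathbb P[X^{k,t}\in F]\le c\,\mathbb P_0[Y_{1:n}\in F]^{1/4}.\tag{14}$$

The density $\tilde p$ of $X$ is the average of $p_0$ over each product of cells. By (11),

$$\int\frac{\tilde p^2}{p_0}=\mathbb E_0\Big[\int e^{\phi_0}dU\int e^{-\phi_0}dU\Big]\le c.$$

By (3), changing one coordinate arbitrarily in $\mathsf Y$ changes $p_0$, and hence $\tilde p$, by at most a constant factor. In particular, the one-sample density $p_0$ is bounded.

Let $\tau>0$. The cells of volume less than $\tau/N$ have total probability at most $c\tau$. A given point lies in the convex hull of at most $c/\tau$ of the other cells, because those cells are disjoint and lie within distance $\Lambda h$ of it. Given $Z_k=C$, the variable $(1-t)X_k+tX'_k$ has density at most $2^d/\operatorname{vol}(C)$, carried by the convex hull of $C$.

Summing over cells, the law of $X^{k,t}$ restricted to the event $\operatorname{vol}(Z_k)\ge\tau/N$ has density at most $(c/\tau)\tilde p$. The Cauchy-Schwarz inequality gives

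$$\mathbb P[X^{k,t}\in F]\le c\tau+(c/\tau)\,\mathbb P_0[Y_{1:n}\in F]^{1/2}.$$

Optimizing over $\tau$ proves (14).

*Step 3: The remainder.* The Efron-Stein inequality [19, Theorem 3.1] bounds $\operatorname{Var}_U f$ by half the sum over $k$ of the conditional means of $(f(X)-f(X^{k,1}))^2$. Apply it to $f=\phi_i-\psi_i$, and write each increment as an integral along a segment. This gives

$$\mathbb E_0\|\phi_i-\psi_i\|_{L^2(U)}^2\le ch^2\sum_{k\text{ interior}}\int_0^1\mathbb E\,r_{i,k}(X^{k,t})^2dt+cmh^2.$$

Since $r_{i,k}\le2\Lambda$, integrating (14) over level sets and using Markov's inequality bounds each expectation by $c\,(\mathbb E_0r_{i,k}(Y_{1:n}))^{1/4}$. Combining this with (10), (12) and (13), we obtain

$$\limsup_N|\Delta_n-nB(Q_N)|\le c\big(\epsilon_m+\epsilon_m^{1/8}\big).$$

Let $m\to\infty$. ∎

## Appendix B: Proof of Lemma 6

*Step 1: The conditional density.* Fix $x_*\in\mathsf Y$. The $\mathbb P_0$-density of $Y_0$ given $(Y_{-a:-1},Y_{1:a})$ has the form $c_ae^{v_a(x)}$ with $v_a(x_*)=0$. Along a subsequence, $v_a\to\gamma_0(x_*,\cdot)$ uniformly on bounded sets, almost surely. By martingale convergence, the conditional probability of each bounded Borel set converges to its probability given $(Y_j)_{j\ne0}$. Hence $c_a$ converges along this subsequence, and its limit is positive because the limiting conditional law has mass one.

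Thus $Y_0$ has a continuous positive density $\varpi$ given $(Y_j)_{j\ne0}$. Writing $\lambda=\lambda_0-\lambda_1$, we get

$$G(x)=\mathbb E_0\big[\varpi(x)\lambda(x)\lambda(x)^{\mathsf T}\big]$$

for almost every $x$. Let $\Omega$ be the set where the right side is finite and positive definite. For $x\in\Omega$ and $u\ne0$, the variable $\lambda(x)^{\mathsf T}u$ is nonzero with positive probability.

*Step 2: Uniform separation.* Let $A\subset\Omega$ be compact. For distinct $x,x'\in A$, consider the event

$$\mathcal E_\epsilon(x,x')=\big\{|\gamma_0-\gamma_1|>5\epsilon|x-x'|,\ \ |\gamma_0|+|\gamma_1|<1/\epsilon,\ \ \varpi(x)>\epsilon\big\},$$

where $\gamma_i=\gamma_i(x,x')$. It depends only on $(Y_j)_{j\ne0}$. We claim that, for some $\epsilon>0$,

$$\mathbb P_0[\mathcal E_\epsilon(x,x')]\ge\epsilon\qquad\text{for all distinct }x,x'\in A.\tag{15}$$

Otherwise, (15) fails along sequences $\epsilon_j\to0$ and $(x_j,x'_j)$. By compactness, we may assume $x_j\to x$, $x'_j\to x'$ and $(x'_j-x_j)/|x'_j-x_j|\to u$. By continuity of $\lambda$, the ratio $(\gamma_0-\gamma_1)(x_j,x'_j)/|x_j-x'_j|$ converges almost surely. Its limit is $(\gamma_0-\gamma_1)(x,x')/|x-x'|$ if $x\ne x'$, and $\lambda(x)^{\mathsf T}u$ if $x=x'$.

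In both cases the limit is nonzero on an event of positive probability. On that event, $\mathcal E_{\epsilon_j}(x_j,x'_j)$ occurs for all large $j$. Fatou's lemma gives a contradiction.

Fix $\epsilon$ as in (15). By Assumption 4-1) and subdivision of segments, choose $m$ such that moving the coordinates at distance greater than $m$ from $k$, each by at most $\operatorname{diam}A$, changes $s_{i,k}$ by at most $\epsilon$. Neither $\epsilon$ nor $m$ depends on $Q$.

*Step 3: Two-point reports.* Let $\chi_k$ be independent fair bits. When $Y_k\in C\cap A$, with $C$ a cell of $Q$, draw $Y'_k$ uniformly from $C\cap A$. Report the unordered pair $W_k=\{Y_k,Y'_k\}$ if $Y_k\in A$ and $\chi_k=1$. Otherwise, report $W_k=\{Y_k\}$.

The transition density from $Y_k$ to $Y'_k$ is symmetric, so this scheme is uniform. Each report determines the cell of $Y_k$, so $K^+(Q)\le K^+(W)$.

Call $k$ *good* if:

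- $Y_k\in A$, $\chi_k=1$, and $\chi_{k+1}=\dots=\chi_{k+m}=0$;
- the shifted sequence $\theta^kY$ belongs to $\mathcal E_\epsilon(Y_k,Y'_k)$.

By Assumption 4-2), all but a fraction $o_P(1)$ of the indices $k\le n$ also satisfy

$$\big|s_{i,k}(Y_{1:k-1},x,Y_{k+1:n})-\lambda_i(x)\circ\theta^k\big|\le\epsilon$$

for both $i$ and all $x$ in the convex hull of $A$.

Consider a good index with this property. The next $m$ reports are singletons. By (5) and the choice of $m$, $\nabla u_{i,k}$ is within $2\epsilon$ of $\lambda_i\circ\theta^k$ on the segment $[Y_k,Y'_k]$. The log-odds $u_{i,k}(Y'_k)-u_{i,k}(Y_k)$ of the two-point laws $\mu_{0,k}$ and $\mu_{1,k}$ therefore differ by at least $\epsilon|Y_k-Y'_k|$. Both are bounded in absolute value by $1/\epsilon+2\epsilon\operatorname{diam}A$. Pinsker's inequality gives

$$D_k\ge c|Y_k-Y'_k|^2,$$

with $c>0$ independent of $Q$.

At all other indices, $D_k\ge0$. The product of $\mathbb P_0$ with an i.i.d. law is ergodic, so the ergodic theorem yields

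$$\frac1n\sum_kD_k\ge c\,2^{-m-1}\sum_{C\in Q}\frac1{\operatorname{vol}(C\cap A)}\iint_{(C\cap A)^2}|x-x'|^2\,\mathbb E_0\big[\varpi(x)\mathbf 1_{\mathcal E_\epsilon(x,x')}\big]\,dx\,dx'-o_P(1).$$

By (15), the expectation is at least $\epsilon^2$. The sum over cells is thus at least $2\epsilon^2\sum_C\int_{C\cap A}|x-z_{C\cap A}|^2dx$. Lemmas 4 and 1 complete the proof. ∎

## Appendix C: Proof of Proposition 1

Let $\mathsf Y=[0,1]$, and let the samples be i.i.d. uniform under $\mathbb P_0$. Put $b_0(y)=e^y/(e-1)$. Its mean is $\frac12+\mu$, where $\mu=\frac1{e-1}-\frac12>0$. Choose a large integer $N_1$, and set $N_{j+1}=N_j^3$ and $h_j=1/N_j$. For $j\ge1$, define probability densities

$$b_j(y)\propto\exp\Big\{\Big(1-\frac{h_j^2}{8\mu}\Big)y+h_j\cos(2\pi y/h_j)\Big\}.$$

Let $\mathbb P_1=\sum_{j\ge0}w_j\,b_j^{\otimes\mathbb Z}$, where $w_j=h_j^4$ for $j\ge1$ and $w_0=1-\sum_{j\ge1}w_j$. We use the uniform quantizers with $N=N_t$ cells, $t\ge1$. The densities are $C^1$. The scores under $\mathbb P_1$ are posterior averages of the $(\log b_j)'$, so (3) holds. Also, $\eta_0=\eta_{0,N}=0$.

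*Perfect observations.* Let $V_j=\log(b_j/b_0)(Y_0)$. Expanding the normalizing constant gives, uniformly,

$$V_j=h_j\cos(2\pi Y_0/h_j)-\frac{h_j^2}{8\mu}\Big(Y_0-\frac12-\mu\Big)-\frac{h_j^2}4+O(h_j^3).$$

Hence $\mathbb E_0V_j=-h_j^2/8+O(h_j^3)$ and $\mathbb E_0V_j^2=h_j^2/2+O(h_j^3)$. For large $N_1$,

$$\mathbb E_0e^{V_j/4}=1-h_j^2/64+O(h_j^3)\le e^{-h_j^2/100}.$$

Let $\pi_j$ be the posterior weight of component $j$ after $m$ samples. Comparing it with component $0$ gives

$$\mathbb E_0\pi_j\le\mathbb E_0\pi_j^{1/4}\le ch_je^{-mh_j^2/100}.\tag{16}$$

Thus $\pi_0\to1$ in probability, and Assumption 1-3) holds with $\ell=-1$. In particular, $B(Q_N)=1/(24N^2)$. Since $|V_j|\le ch_j$ and the $h_j$ decrease at least geometrically,

$$\mathbb E_0\big|\log p_1(Y_0|Y_{-m:-1})-\log b_0(Y_0)\big|\le c\sum_{j\ge1}h_j^2e^{-mh_j^2/100}\le\frac c{1+m}.$$

This proves the bound on $\eta_1$, and Assumption 1-2) with $K=-\mathbb E_0\log b_0(Y_0)$.

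*Quantized observations.* Let $N=N_t$ and $h=h_t$, and let $\bar b_j$ be the cell probabilities of $b_j$. For $1\le j<t$, quantization changes $V_j$ by $O(h)=O(h_j^3)$. Bound (16) therefore remains valid for these indices.

For $j\ge t$, the period $h_j$ divides the cell width, so the cosine term has no effect on $\bar b_j$. Consequently, for $j=0$ and for all $j>t$,

$$\log\frac{\bar b_j}{\bar b_t}(Z_0)=\frac{h^2}{8\mu}\Big(Y_0-\frac12-\mu\Big)+O(h^3).\tag{17}$$

For these indices, $\mathbb E_0[(\bar b_j/\bar b_t)(Z_0)]\le e^{-h^2/10}$. Their total posterior weight thus has expectation at most $\min(1,h^{-4}e^{-mh^2/10})$. It follows that

$$\mathbb E_0\big|\log p_{1,N}(Z_0|Z_{-m:-1})-\log\bar b_t(Z_0)\big|\le\frac c{1+m}+ch^2\min\big(1,h^{-4}e^{-mh^2/10}\big).$$

If $m\le80h^{-2}\log(1/h)$, then $h^2\le c\log(2+m)/(1+m)$. Otherwise, the last term is at most $ch^2e^{-mh^2/20}\le c/(1+m)$. This proves the stated bound on $\eta_{1,N}$, uniformly in $t$.

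The chain rule, the ergodic theorem and Lemma 1 now give $K^\pm(Q_N)=\mathbb E_0\log(h/\bar b_t(Z_0))$. A cell with midpoint $z$ has $\bar b_0$-probability $2b_0(z)\sinh(h/2)$. Using (17) with $j=0$, we conclude that

$$K-K^\pm(Q_N)=\log\frac{\sinh(h/2)}{h/2}+\frac{h^2}8+O(h^3)=\frac{h^2}6+O(h^3).\qquad∎$$
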